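\documentclass[12pt,a4paper,parskip=half,abstracton]{scrartcl}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{kor}[theorem]{Corollary}
\newtheorem{ddd}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{ex}[theorem]{Example}
\newtheorem{rem}[theorem]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\KX}{K\mathcal{X}}
\newcommand{\GSp}{G\mathbf{Sp}\mathcal{X}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\Fix}{\mathrm{Fix}^{\gamma}}
\newcommand{\Exp}{\mathrm{Exp}^{\gamma}}
\newcommand{\Yo}{\mathrm{Yo}^{s}_{G}}
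\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator*{\colim}{colim}

\title{Localization for equivariant coarse $K$-homology and invariant expanders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when Segal's localization theorem holds in equivariant coarse topological $K$-homology for a finite group acting on a metric space of bounded geometry. After localization at a conjugacy class $\gamma$, the $K$-homology is always carried by the expanders which are invariant under an element of $\gamma$. It is carried by the coarse fixed points, for the space and all its invariant subspaces, if and only if these expanders do not escape from the coarse fixed points.
\end{abstract}

\tableofcontents

\section{Introduction}

This paper studies the range of validity of Segal's localization theorem \cite[Prop.~4.1]{SegK} in coarse geometry. Let $G$ be a finite group, $\gamma$ be a conjugacy class of $G$, and $(\gamma)$ be the prime ideal of $R(G)$ consisting of the virtual characters which vanish on $\gamma$. We ask which part of a $G$-space $X$ carries the localization $\KX^{G}_{(\gamma)}(X)$ of its equivariant coarse topological $K$-homology. We use the language of \cite{BEKW}.

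The Coarse Segal Localization Theorem of Bunke and Caputi \cite[Sec.~4.2]{BC} answers this question with the set $X^{\gamma}$ of points fixed by some element of $\gamma$. It has two assumptions. The motive of $X^{\gamma}$ must not change under thickening, and the motives of $X$ and $X^{\gamma}$ must lie in the subcategory generated by the products of orbits with trivial $G$-spaces. The second assumption is restrictive. For non-trivial $G$ it fails already for $G_{can,min}$ \cite[Sec.~3.5]{BC}, and this space also shows that $X^{\gamma}$ is too small in general. The natural replacement of $X^\gamma$ is the family $\Fix(X)$ of the coarse fixed point sets
$$X^{\gamma}_{k}:=\{x\in X\mid d(gx,x)\le k\text{ for some }g\in\gamma\}\ .$$
One would like the map
\begin{equation}\label{naive}
\KX^{G}_{T,(\gamma)}(\Fix(X))\to \KX^{G}_{T,(\gamma)}(X)
\end{equation}
to be an equivalence for every $X$ and every twist $T$.

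We show that this is false (Example \ref{selberg}), and for metric spaces of bounded geometry we identify the obstruction exactly. Let $\Exp(X)$ be the family generated by the expanders in $X$ which are invariant under an element of $\gamma$. Bounded sets count as expanders here, so this family enlarges $\Fix(X)$. By Corollary \ref{uncond}, for \emph{every} $X$ of bounded geometry and every $T$ we have an equivalence
$$\KX^{G}_{T,(\gamma)}(\Exp(X))\stackrel{\simeq}{\to}\KX^{G}_{T,(\gamma)}(X)\ .$$
No assumption on motives or on thickenings is needed. This is a special case of the Localization Criterion \ref{criterion}, which characterizes all big families to which the $K$-homology of $X$ and its invariant subspaces localizes. Applied to $\Fix(X)$, it says that \eqref{naive} is an equivalence for all invariant subspaces of $X$ \emph{if and only if} the invariant expanders with any given constants all meet a single set $X^{\gamma}_{k}$. This condition holds if $X$ contains no large expanders, for instance if $X$ embeds coarsely into an $L^{p}$-space, and it also holds for many spaces which do contain them.

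The proof has two parts. In Section \ref{secdim} we show that the collection of all expanders with given constants in $X$ has a cover of bounded diameter and bounded multiplicity (Proposition \ref{dim}). This bound is the main new ingredient. It implies a uniform nilpotence result in the equivariant $K$-theory of spaces of concentrated probability measures. In Section \ref{secloc} we transfer this nilpotence to coarse $K$-homology, using a Bott element on the simplex of all probability measures.

Hambleton and Savin \cite{HS} used coarse fixed point sets to develop Smith theory for tame actions on spaces of finite asymptotic dimension. For spaces which embed coarsely into Hilbert space, the equivariant coarse Baum--Connes conjecture \cite{Yu,FW} offers a route to \eqref{naive} through Rips complexes. Our argument uses no assembly map. It borrows Bott elements with a varying centre from \cite{HK,Yu}, the pairing with slowly varying projections from \cite{CGM,EM}, the notion of concentration from \cite{GM}, and the extraction of an expander by deleting a maximal sparse set from \cite{KLVZ}. The obstruction class is a Kazhdan projection, as in Higson's counterexample to the coarse Baum--Connes conjecture \cite{HLS}.

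Bounded geometry cannot be dropped from our results (Example \ref{unbounded}). The theorem of \cite{BC} does not assume it and is therefore not a formal special case, but see Remark \ref{source}. Our method is analytic and gives no information on coarse algebraic $K$-homology.

\section{Fixed points and expanders}

\subsection{Conventions}\label{conv}

Throughout, $G$ is a finite group, $\gamma$ is a conjugacy class of $G$, and $X$ is a non-empty metric space with an isometric $G$-action. Except in Example \ref{unbounded} and Remark \ref{source} we assume that $X$ has bounded geometry, i.e., that the maximal cardinality $\Delta(r)$ of a closed $r$-ball is finite for every $r$. We write $N_{r}(S)$ for the closed $r$-neighbourhood of a subset $S$, so that $|N_{r}(S)|\le\Delta(r)|S|$.

For a finite non-empty subset $A$ we let $\cP(A)\subseteq\C^{A}$ be the simplex of probability measures on $A$ and $u_{A}$ be the uniform measure. We write $u_{x}:=u_{\{x\}}$, and $\mu(f)$ for the integral of a function $f$.

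By a big family on $X$ we mean an increasing sequence $\cY=(Y_{k})_{k\ge 1}$ of invariant subsets, not all empty, such that every $N_{r}(Y_{k})$ is contained in a member of $\cY$.

For every subgroup $H$ disjoint from $\gamma$ there is an element of $R(G)\setminus(\gamma)$ which restricts to zero in $R(H)$ \cite[Prop.~3.7]{SegR}. Taking the product of these elements, we fix $\eta$ in $R(G)\setminus(\gamma)$ such that
\begin{equation}\label{eta}
\eta_{|H}=0\quad\text{for all subgroups $H$ with }H\cap\gamma=\emptyset\ .
\end{equation}

Let $Z$ be a $G$-bornological coarse space. The spectrum $\KX^{G}(Z)$ is the $K$-theory of a $C^{*}$-category $\bV^{G}(Z)$. An object is a Hilbert space $H=\bigoplus_{z\in Z}H_{z}$ with a unitary action covering the action on $Z$, which is finite-dimensional over every bounded subset. Morphisms are norm limits of bounded equivariant controlled operators. The functor $\KX^{G}$ is an equivariant coarse homology theory \cite[Thm.~6.3]{BE}. It takes values in modules over a commutative ring spectrum with $\pi_{0}=R(G)$, where representations act by tensor product \cite[Sec.~4.2]{BC}. For a motive $T$ in $\GSp$ we write $\KX^{G}_{T}:=\KX^{G}(T\otimes-)$.

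For an invariant big family $\cZ$ on $Z$ we set $\KX_T^{G}(\cZ):=\colim_{Y\in\cZ}\KX_T^{G}(Y)$ and let $\KX_T^{G}(Z,\cZ)$ be the cofibre of the map to $\KX_T^{G}(Z)$. As in the proof of excision in \cite{BE}, the untwisted cofibre is the $K$-theory of the quotient of $\bV^{G}(Z)$ by the closed ideal generated by the support projections of the members of $\cZ$. These projections form an approximate unit of the ideal.

\subsection{Invariant expanders}

For disjoint finite subsets $S,S'$ we let $\partial_{r}(S,S')$ be the number of pairs in $S\times S'$ at distance at most $r$. Let $r>0$ and $0<c\le1$.

\begin{ddd}
A finite non-empty subset $B$ of $X$ is an $(r,c)$-expander if $\partial_{r}(S,S')\ge c\min(|S|,|S'|)$ for every partition $B=S\sqcup S'$. It is $\gamma$-invariant if $gB=B$ for some $g$ in $\gamma$.
\end{ddd}

By the discrete Cheeger inequality \cite{Moh}, an $(r,c)$-expander satisfies
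\begin{equation}\label{poinc}
\frac{1}{2|B|}\sum_{x,y\in B,\ d(x,y)\le r}(f(x)-f(y))^{2}\ge\frac{c^{2}}{2\Delta(r)}\Var_{u_{B}}(f)
\end{equation}
for all real functions $f$. Here and below such sums run over ordered pairs.

\begin{ddd}
A big family $\cY$ is $\gamma$-admissible if for all $r$ and $c$ there is a member of $\cY$ which meets every $\gamma$-invariant $(r,c)$-expander.
\end{ddd}

\begin{ex}\label{families}
The sequence $\Fix(X)=(X^{\gamma}_{k})_{k}$ is a big family. We define another big family $\Exp(X)$, whose $k$th member is the $k$-neighbourhood of the union of all $\gamma$-invariant $(k,1/k)$-expanders. It is $\gamma$-admissible by construction. A set of diameter at most $r$ is an $(r,1)$-expander. Applying this to the orbits $\langle g\rangle x$ we see that every $X^{\gamma}_{k}$ lies in a member of $\Exp(X)$.
\end{ex}

\subsection{A distance between expanders}\label{secrho}

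In this subsection and in Subsection \ref{secbound} we fix $R$ and $c$, and an expander is an $(R,c)$-expander. All constants depend only on $R$, $c$, $\Delta$ and the indicated arguments.

\begin{ddd}
For expanders $B,B'$ we let $\rho(B,B')$ be the least integer $k\ge0$ such that for all subsets $S$ of $X$
$$u_{B}(S)\ge\tfrac18\ \Rightarrow\ u_{B'}(N_{k}(S))\ge\tfrac18\qquad\text{and}\qquad u_{B'}(S)\ge\tfrac18\ \Rightarrow\ u_{B}(N_{k}(S))\ge\tfrac18\ .$$
\end{ddd}

Since $N_{k}(N_{k'}(S))\subseteq N_{k+k'}(S)$, this is a $G$-invariant pseudo-metric. Let $B,B'$ be expanders.

\begin{lem}\label{rho}\mbox{}
\begin{enumerate}
\item\label{r1} For $a>0$ there is $l(a)$ such that $u_{B}(S)\ge a$ implies $u_{B}(N_{l(a)}(S))\ge1-a$.
\item\label{r2} Set $l_{0}:=l(1/100)$. If $\rho(B,B')\le k$, then $|B'|\le8\Delta(k)|B|$ and $u_{B'}(N_{k+l_{0}}(B))\ge99/100$.
\item\label{r3} For $l\ge0$ and $a>0$ there is $D(l,a)$ such that the two inequalities $u_{B}(N_{l}(B'))\ge a$ and $u_{B'}(N_{l}(B))\ge a$ imply $\rho(B,B')\le D(l,a)$.
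\item\label{r4} If $C$ is a subgroup of $G$, $D\ge R$, and $\rho(B,hB)\le D$ for all $h$ in $C$, then $CB$ is a $(D,c/(16|G|))$-expander.
\end{enumerate}
\end{lem}
\begin{proof}
As long as $a\le u_{B}(S)\le1-a$, passing to $N_{R}(S)$ increases $u_{B}(S)$ by at least $ca/\Delta(R)$. This shows \ref{r1}. For \ref{r2} note that $u_{B'}(N_{k}(B))\ge1/8$.

For \ref{r3} assume $u_{B}(S)\ge1/8$. By \ref{r1} a neighbourhood $N_{l'}(S)$, with $l'$ depending on $a$, misses at most $a|B|/2$ points of $B$. It therefore contains at least $a|B|/2$ points of $B\cap N_{l}(B')$. Hence $N_{l'+l}(S)$ contains at least $a|B|/(2\Delta(l))$ points of $B'$. Since $\Delta(l)|B|\ge a|B'|$, this is a fraction of at least $a^{2}/(2\Delta(l)^{2})$ of $B'$. We now apply \ref{r1} to $B'$, and then interchange $B$ and $B'$.

For \ref{r4} let $CB=S\sqcup S'$ and $e:=\partial_{D}(S,S')$. In each translate $hB$ the smaller of the two parts has at most $e/c$ points. If the smaller part always lies in $S$, or always in $S'$, then $\min(|S|,|S'|)\le|G|e/c$. Otherwise there are translates $B_{1},B_{2}$ with $u_{B_{1}}(S)\ge1/2$ and $|S\cap B_{2}|\le e/c$. Then $|B|/8\le|N_{D}(S)\cap B_{2}|\le e/c+e$, and so $|CB|\le16|G|e/c$.
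\end{proof}

\section{Spaces of concentrated measures}\label{secdim}

\subsection{A dimension bound for expanders}\label{secbound}

A ball for $\rho$ can contain very many expanders which are far from each other. We show that their average then has a larger value of a certain bounded energy. Thus this can happen at only boundedly many scales. The choice of a good scale follows the energy increment pattern known from Szemer\'edi's regularity lemma.

\begin{prop}\label{dim}
For every $d_{0}$ there are $d_{1}$ and $N_{0}$ with the following property. Every finite set $\cA$ of expanders has a finite cover by subsets of $\rho$-diameter at most $d_{1}$ such that every $B_{0}$ in $\cA$ is within distance $d_{0}$ of at most $N_{0}$ members of the cover.
\end{prop}
\begin{proof}
Set $\lambda:=c^{2}/(2\Delta(R))$. The energy of a finitely supported probability measure $\phi$ is
$$I(\phi):=\sum_{d(x,y)\le R}\sqrt{\phi(x)\phi(y)}\ \in[0,\Delta(R)]\ .$$
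For $B$ in $\cA$ let $I_{k}(B)$ be the maximum of $I$ on the convex hull of the measures $u_{B'}$ with $B'\in\cA$ and $\rho(B,B')\le k$. We define recursively
$$k_{0}:=0\ ,\qquad D_{i}:=D(2k_{i}+l_{0},1/8)\ ,\qquad k_{i+1}:=k_{i}+2(D_{i}+d_{0})\ ,$$
and call $B$ $i$-stable if $I_{k_{i+1}}(B)\le I_{k_{i}}(B)+\lambda/3$. Every $B$ is $i$-stable for some $i\le3\Delta(R)/\lambda$.

For each such $i$ choose a maximal set of $i$-stable elements of $\cA$ with pairwise distances greater than $D_{i}$. We call its elements the $i$-centres. The balls of radius $D_{i}$ about the $i$-centres, for all $i$, cover $\cA$. It suffices to show that fewer than
$$m_{i}:=800\,\Delta(k_{i+1}+l_{0})^{2}$$
of the $i$-centres lie within distance $D_{i}+d_{0}$ of $B_{0}$. We can then take $N_{0}:=\sum_{i}m_{i}$ and $d_{1}:=2\max_{i}D_{i}$.

Assume that $B_{1},\dots,B_{m}$ are distinct such centres and $m\ge m_{i}$. Let $\phi_{j}=\sum_{B}w_{j}(B)u_{B}$ realize the maximum $I_{k_{i}}(B_{j})$. We call the $B$ with $w_{j}(B)>0$ the constituents of $\phi_{j}$. Set
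$$\phi:=\frac1m\sum_{j}\phi_{j}\ ,\qquad\Gamma:=I(\phi)-\frac1m\sum_{j}I(\phi_{j})\ .$$
All constituents of all the measures $\phi_1,\dots,\phi_m$ lie within distance $k_{i+1}$ of each of $B_{0},\dots,B_{m}$. Stability gives $I(\phi)\le I(\phi_{j})+\lambda/3$ for all $j$, so $\Gamma\le\lambda/3$. We derive the opposite inequality in three steps.

\emph{Step 1.} On the support of $\phi$ set $f_{j}:=\phi_{j}/\phi$. Since $\sum_{j}f_{j}=m$, we have
$$\Gamma=\frac1{2m}\sum_{j}\sum_{d(x,y)\le R}\sqrt{\phi(x)\phi(y)}\,\Big(\sqrt{f_{j}(x)}-\sqrt{f_{j}(y)}\Big)^{2}\ .$$
Furthermore,
$$\sqrt{\phi(x)\phi(y)}\ge\min(\phi(x),\phi(y))\ge\frac1m\sum_{n=1}^{m}\sum_{B\ni x,y}\frac{w_{n}(B)}{|B|}\ .$$
Hence \eqref{poinc} yields
\begin{equation}\label{gap}
\Gamma\ge\frac{\lambda}{m^{2}}\sum_{j,n}\sum_{B}w_{n}(B)\Var_{u_{B}}\big(\sqrt{f_{j}}\big)\ .
\end{equation}

\emph{Step 2.} Let $S_{j}:=N_{k_{i}+l_{0}}(B_{j})$. By Lemma \ref{rho}.\ref{r2} we have $\phi_{j}(X\setminus S_{j})\le1/100$. Call a pair $(j,n)$ good if $u_{B}(S_{j})<1/8$ for all constituents $B$ of $\phi_{n}$. If $(j,n)$ is not good, then $u_{B_{n}}(N_{2k_{i}+l_{0}}(B_{j}))\ge1/8$ by the definition of $\rho$. For $j\ne n$ we have $\rho(B_{j},B_{n})>D_{i}$, so by Lemma \ref{rho}.\ref{r3} at least one of $(j,n)$ and $(n,j)$ is good.

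Let $(j,n)$ be good and $B$ be a constituent of $\phi_{n}$. Splitting the integral along $S_{j}$ and using the Cauchy--Schwarz inequality, we get
$$u_{B}\big(\sqrt{f_{j}}\big)^{2}\le\tfrac14u_{B}(f_{j})+2u_{B}(1_{X\setminus S_{j}}f_{j})\ .$$
Hence $\Var_{u_{B}}(\sqrt{f_{j}})\ge\frac34u_{B}(f_{j})-2u_{B}(1_{X\setminus S_{j}}f_{j})$. We insert this into \eqref{gap} and drop the pairs which are not good. The numbers $\phi_{n}(f_{j})=\sum_{x}\phi_{j}(x)\phi_{n}(x)/\phi(x)$ are symmetric in $j$ and $n$ and sum to $m^{2}$. Moreover,
$$\frac1{m^{2}}\sum_{j,n}\phi_{n}(1_{X\setminus S_{j}}f_{j})=\frac1m\sum_{j}\phi_{j}(X\setminus S_{j})\le\frac1{100}\ .$$
We conclude that
\begin{equation}\label{gap2}
\frac{\Gamma}{\lambda}\ge\frac38(1-\kappa)-\frac{2}{100}\ ,\qquad\text{where }\kappa:=\frac1{m^{2}}\sum_{j}\phi_{j}(f_{j})\ .
\end{equation}

\emph{Step 3.} Let $S:=N_{k_{i+1}+l_{0}}(B_{0})$. By Lemma \ref{rho}.\ref{r2} we have $\phi_{j}(X\setminus S)\le1/100$, and $\phi_{j}\le8\Delta(k_{i+1})/|B_{0}|$ pointwise. Using $f_{j}\le m$ outside of $S$ and $\sum_{j}f_{j}=m$ on $S$, we obtain
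$$\kappa\le\frac1{100}+\frac{|S|}{m}\cdot\frac{8\Delta(k_{i+1})}{|B_{0}|}\le\frac{2}{100}\ .$$
Now \eqref{gap2} gives $\Gamma>\lambda/3$, a contradiction.
\end{proof}

\subsection{From measures to expanders}

Let $A$ be a finite non-empty subset of $X$ and $R>0$.

\begin{ddd}
A measure $\mu$ in $\cP(A)$ is $R$-concentrated if any two subsets of measure greater than $1/100$ have distance at most $R$. We let $\cC_{R}(A)$ be the closed subspace of $\cP(A)$ of these measures.
\end{ddd}

Set $\Lambda:=100\Delta(R)$ and $c:=1/(2\Lambda)$. We say that an $(R,c)$-expander $B\subseteq A$ is \emph{associated} with $\mu$ if $\mu(B)\ge0.95$ and $\max_{B}\mu\le\Lambda\min_{B}\mu$. The following lemma is a weighted version of an argument in \cite{KLVZ}.

\begin{lem}\label{extract}\mbox{}
\begin{enumerate}
\item\label{e1} Every $\mu$ in $\cC_{R}(A)$ has an associated expander.
\item\label{e2} If $B,B'$ are associated with $\mu,\mu'$ and $\|\mu-\mu'\|_{1}\le1/2$, then $\rho(B,B')\le D(0,c)$.
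\end{enumerate}
\end{lem}
\begin{proof}
Let $t$ be the largest number such that $S_{0}:=\{x\mid\mu(x)\ge t\}$ has measure greater than $1/100$. Each of the following sets has measure at most $1/100$: the set where $\mu>t$, the complement of $N_{R}(S_{0})$, and the part of $N_{R}(S_{0})$ where $\mu<t/\Lambda$. For the last set we use $|N_{R}(S_{0})|\le\Delta(R)/t$. Hence $A_{0}:=\{x\mid t/\Lambda\le\mu(x)\le t\}$ has measure at least $0.97$.

Choose a maximal subset $S$ of $A_{0}$ subject to
$$\mu(S)\le2/3\ ,\qquad t\,\partial_{R}(S,A_{0}\setminus S)\le\mu(S)/2\ .$$
The empty set satisfies these conditions. Set $B:=A_{0}\setminus S$. Then $\mu(B)>1/100$ and $\mu(S\setminus N_{R}(B))\ge\mu(S)/2$. Concentration implies $\mu(S)\le0.02$, so $\mu(B)\ge0.95$.

Consider a partition $B=S_{1}\sqcup S_{2}$ into non-empty sets with $\mu(S_{1})\le\mu(S_{2})$. Then $\mu(S\cup S_{1})\le2/3$, and the maximality of $S$ gives
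$$\tfrac12\mu(S)+\tfrac12\mu(S_{1})<t\,\partial_{R}(S\cup S_{1},S_{2})\le\tfrac12\mu(S)+t\,\partial_{R}(S_{1},S_{2})\ .$$
Hence $\partial_{R}(S_{1},S_{2})>\mu(S_{1})/(2t)\ge c|S_{1}|$. This proves \ref{e1}.

In \ref{e2} we have $\mu(B')\ge0.7$ and hence $\mu(B\cap B')\ge1/2$. It follows that $u_{B}(B')\ge1/(2\Lambda)=c$, and symmetrically $u_{B'}(B)\ge c$. We apply Lemma \ref{rho}.\ref{r3}.
\end{proof}

\subsection{Uniform nilpotence}

Let $\cY$ be a $\gamma$-admissible big family on $X$, and let $R>0$.

\begin{prop}\label{nil}
There are $k$ and $N$ such that $\eta^{N}=0$ in $K_{G}(\cC_{R}(A))$ for every finite non-empty invariant subset $A$ of $X\setminus Y_{k}$.
\end{prop}
\begin{proof}
Let $c$ be as above and $d_{0}:=D(0,c)$, and let $d_{1},N_{0}$ be given by Proposition \ref{dim}. Set $N:=|G|N_{0}$ and $D:=\max(R,2d_{0}+d_{1})$. Choose $k$ such that $Y_{k}$ meets all $\gamma$-invariant $(D,c/(16|G|))$-expanders.

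Let $(\cU_{i})_{i\in J}$ be the cover of the set of $(R,c)$-expanders in $A$ from Proposition \ref{dim}. Let $O_{i}$ be the union of the open $\ell^{1}$-balls of radius $1/2$ in $\cC_{R}(A)$ about those measures which have an associated expander in $\cU_{i}$. By Lemma \ref{extract} the sets $O_{i}$ cover $\cC_{R}(A)$, and every expander associated with a point of $O_{i}$ is within distance $d_{0}$ of $\cU_{i}$. So this cover has multiplicity at most $N_{0}$. The equivariant cover $(gO_{i})_{(g,i)\in G\times J}$ has multiplicity at most $N$. An equivariant partition of unity gives a $G$-map from $\cC_{R}(A)$ to its nerve $\Sigma$, a finite complex of dimension less than $N$.

Assume that an element of $\gamma$ fixes a point of $\Sigma$. It then permutes the vertices of a simplex. After conjugating we find $h$ in $\gamma$, an index $i$ and a measure $\mu$ such that $h^{j}\mu\in O_{i}$ for all $j$. If $B$ is associated with $\mu$, then all $h^{j}B$ are within distance $d_{0}$ of $\cU_{i}$, so $\rho(B,h^{j}B)\le D$. By Lemma \ref{rho}.\ref{r4} the subset $\langle h\rangle B$ of $A$ is a $\gamma$-invariant $(D,c/(16|G|))$-expander. This contradicts the choice of $k$. Thus all stabilizers of $\Sigma$ are disjoint from $\gamma$.

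For $0\le j<N$ let $\Sigma_{j}$ be the union of the closed stars, in the second barycentric subdivision, of the barycentres of the $j$-simplices. These invariant sets cover $\Sigma$, and each deformation retracts equivariantly to a finite set. By \eqref{eta} the class $\eta$ lifts to $K_{G}(\Sigma,\Sigma_{j})$ for every $j$. Hence $\eta^{N}$ lifts to $K_{G}(\Sigma,\Sigma)=0$.
\end{proof}

\section{Localization for equivariant coarse topological $K$-homology}\label{secloc}

\subsection{Slowly varying fields}

Fix $r,\delta>0$. Let $A$ be a finite non-empty invariant subset of $X$ and $W$ be a finite-dimensional unitary representation of $G$.

\begin{ddd}
An $(r,\delta)$-field on $A$ is an equivariant map $Q$ from $A$ to the orthogonal projections on $W$ such that $\|Q(x)-Q(y)\|\le\delta$ whenever $d(x,y)\le r$. Two such fields $Q,Q'$ are adjacent if $\|Q(x)-Q'(x)\|\le\delta$ for all $x$. They are connected if they are joined by a finite chain of $(r,\delta)$-fields in which consecutive members are adjacent.
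\end{ddd}

A subrepresentation of $W$ defines a constant field.

We use equivariant Bott periodicity \cite{Ati} in the following form. Let $E$ be a finite-dimensional unitary representation, and let $\beta$ in $K_{G}(E)$ be the class of the self-adjoint Clifford multiplication $v\mapsto\cl(v)$ on $\bigwedge^{*}E$. Quantization gives a $G$-Hilbert space $\mathcal{H}$ and an equivariant homomorphism
\begin{equation}\label{quant}
\Psi\colon C_{0}(E)\to C_{b}([1,\infty),\mathbb{K}(\mathcal{H}))/C_{0}([1,\infty),\mathbb{K}(\mathcal{H}))
\end{equation}
whose induced $R(G)$-linear map $\Psi_{*}\colon K_{G}(E)\to R(G)$ sends $\beta$ to $1$. See \cite[App.~A, B]{Tro}, and \cite{GvE} for the equivariant version.

We also need to pass from odd operators to projections. Fix a smooth odd real function $\vartheta$ with $\vartheta(t)=\pi$ for $t\ge1$. For an odd self-adjoint operator $M$ on a finite-dimensional Hilbert space with grading $\varepsilon$ set
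$$q(M):=\tfrac12\big(1+\varepsilon\cos\vartheta(M)+\sin\vartheta(M)\big)\ ,\qquad q_{\infty}:=\tfrac12(1-\varepsilon)\ .$$
Then $q(M)$ is a projection, and $q(M)=q_{\infty}$ if $M^{2}\ge1$. The functions $1+\cos\vartheta$ and $\sin\vartheta$ are smooth and compactly supported. By Fourier inversion there is a universal constant $L$ with $\|q(M)-q(M')\|\le L\|M-M'\|$. For a family $M$ with $M^{2}\ge1$ outside of a compact set, $[q(M)]-[q_{\infty}]$ is the usual $K$-theory class of $M$.

Let $\cY$ be a $\gamma$-admissible big family on $X$.

\begin{prop}\label{fields}
For all $r,\delta>0$ there are $k$ and $N$ with the following property. For every finite non-empty invariant subset $A$ of $X\setminus Y_{k}$ there is a representation $W$ with subrepresentations $V^{0},V^{1}$ such that $[V^{1}]-[V^{0}]=\eta^{N}$ and the corresponding constant $(r,\delta)$-fields on $A$ are connected.
\end{prop}
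\begin{proof}
Set $\epsilon:=\delta/(2L)$ and $R:=10^{5}r/\epsilon$, and let $k,N$ be given by Proposition \ref{nil}. Then there is a graded representation $V$ of class $\eta^{N}$ and a continuous equivariant family of odd self-adjoint unitaries on $V$ over $\cC_{R}(A)$. We multiply it by $2$ and extend it to a continuous equivariant family $F$ of odd self-adjoint operators over $\cP(A)$. The set $O$ where $F^{2}>1$ is an open invariant neighbourhood of $\cC_{R}(A)$.

\emph{Step 1: a metric on the simplex.} We construct a continuous equivariant map $b$ from $\cP(A)$ to the positive invertible operators on $\C^{A}$ such that
\begin{align}
|b(\mu)^{1/2}(u_{x}-u_{y})|&<\epsilon&&\text{for all $\mu$ and }d(x,y)\le r\ ,\label{b1}\\
|b(\mu)^{1/2}(\mu-u_{y})|&>1&&\text{for all $\mu\notin O$ and all }y\in A\ .\label{b2}
\end{align}
These conditions are convex in $b$ and $G$-invariant. Using a partition of unity and averaging, it suffices to satisfy them locally. On $O$ we take a small multiple of the identity.

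If $\mu\notin O$, then there are subsets $S,S'$ of measure greater than $1/100$ at distance greater than $R$. The function $\varphi:=\min(1,d(-,S)/R)$ has $\Var_{\mu}(\varphi)\ge\mu(S)\mu(S')>10^{-4}$. For every $y$ we have
$$\Var_{\mu}(\varphi)\le|\mu(\varphi^{2})-\varphi(y)^{2}|+2|\mu(\varphi)-\varphi(y)|\ .$$
Therefore the map $\Phi:=3\cdot10^{4}(\varphi,\varphi^{2})$ from $A$ to $\R^{2}$ satisfies $|\mu(\Phi)-\Phi(y)|>1$ for all $y$. It also satisfies $|\Phi(x)-\Phi(y)|\le9\cdot10^{4}r/R<\epsilon$ for $d(x,y)\le r$. The form $w\mapsto|\sum_{x}w(x)\Phi(x)|^{2}$, plus a small multiple of the standard form, thus satisfies \eqref{b1} and \eqref{b2} in a neighbourhood of $\mu$.

\emph{Step 2: a path of Bott elements.} For $v$ in $\C^{A}$ let $\hat v$ be the nearest point of $\cP(A)$ in the Euclidean metric. For $\nu$ in $\cP(A)$ we define
$$\xi_{\nu}(v):=b(\hat v)^{1/2}(\hat v-\nu)+b(\hat v)^{-1/2}(v-\hat v)\ .$$
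By convexity $\mathrm{Re}\langle\hat v-\nu,v-\hat v\rangle\ge0$, and so
\begin{equation}\label{xi}
|\xi_{\nu}(v)|^{2}\ge|b(\hat v)^{1/2}(\hat v-\nu)|^{2}+|b(\hat v)^{-1/2}(v-\hat v)|^{2}\ .
\end{equation}
In particular $|\xi_{\nu}(v)|\to\infty$ as $v\to\infty$, uniformly in $\nu$. For $s$ in $[0,1]$ we consider on $W':=\bigwedge^{*}\C^{A}\hat\otimes V$ the odd operators
$$M_{\nu,s}(v):=\cl(\xi_{\nu}(v))\hat\otimes1+s\,(1\hat\otimes F(\hat v))\ .$$
Their squares are $|\xi_{\nu}(v)|^{2}+s^{2}F(\hat v)^{2}$. The projections $q_{\nu,s}:=q(M_{\nu,s})$ lie in $q_{\infty}+C_{0}(\C^{A},\End(W'))$, depend norm-continuously on $(\nu,s)$, and satisfy $g\cdot q_{\nu,s}=q_{g\nu,s}$.

For $y$ in $A$ let $(\nu,s)$ move linearly from $(u_{y},1)$ to $(u_{y},0)$, and then linearly to $(u_{A},0)$. We get a path of projections $q^{t}_{y}$, $t\in[0,1]$, which is equivariant in $y$ and has the following properties.
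\begin{enumerate}
\item We have $\|q^{t}_{x}-q^{t}_{y}\|\le L\epsilon=\delta/2$ for $d(x,y)\le r$, by \eqref{b1}.
\item We have $q^{0}_{y}=q_{\infty}$. Indeed, if $\hat v\in O$, then $F(\hat v)^{2}>1$. Otherwise $|\xi_{u_{y}}(v)|>1$ by \eqref{b2} and \eqref{xi}.
\item The projection $q^{1}_{y}$ is independent of $y$, and $[q^{1}_{y}]-[q_{\infty}]=\eta^{N}\beta$. To see this, deform $b$ linearly to the identity. By \eqref{xi} this is a proper equivariant homotopy from $\xi_{u_{A}}$ to the translation $v\mapsto v-u_{A}$.
\end{enumerate}

\emph{Step 3: quantization.} Choose $0=t_{0}<\dots<t_{m}=1$ such that $\|q_{y}^{t_{j}}-q_{y}^{t_{j+1}}\|\le\delta/2$ for all $j$ and $y$. We apply $\Psi\otimes\mathrm{id}$ from \eqref{quant} to the finitely many elements $q^{t_{j}}_{y}-q_{\infty}$ and choose self-adjoint lifts. By averaging we make the lifts equivariant in $y$. We take them to be zero for $j=0$ and independent of $y$ for $j=m$.

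We evaluate the lifts at a large parameter, compress them to $W:=\mathcal{H}_{0}\otimes W'$ for a large finite-dimensional invariant subspace $\mathcal{H}_{0}$ of $\mathcal{H}$, and add $1\otimes q_{\infty}$. The resulting operators are as close to projections as we like. Since $\Psi\otimes\mathrm{id}$ is contractive, their mutual distances exceed those of the $q^{t_{j}}_{y}$ by as little as we like. Their spectral projections therefore form a chain of adjacent $(r,\delta)$-fields. The first and the last field are constant, and the difference of their classes is $\Psi_{*}(\eta^{N}\beta)=\eta^{N}$.
\end{proof}

\subsection{The Coarse Localization Theorems}

Let $Z$ be a $G$-bornological coarse space and $f\colon Z\to X$ be an equivariant controlled map. We do not require that $f$ is proper or that $Z$ has bounded geometry. Let $T$ be in $\GSp$ and $\cY$ be a big family on $X$.

\begin{theorem}[Localization Theorem]\label{main}
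If $\cY$ is $\gamma$-admissible, then
$$\KX^{G}_{T}(Z,f^{-1}\cY)[\eta^{-1}]\simeq0\ .$$
In particular, the inclusions induce an equivalence
$$\KX^{G}_{T,(\gamma)}(f^{-1}\cY)\stackrel{\simeq}{\to}\KX^{G}_{T,(\gamma)}(Z)\ .$$
\end{theorem}
\begin{proof}
\emph{Step 1: reductions.} The spectrum in question is an exact, colimit-preserving functor of $T$. So we can assume that $T$ is the motive of a space, and after replacing $Z$ by $T\otimes Z$ that there is no twist.

Call an invariant subset of $X$ \emph{sparse} if for every $r$ it is a union of finite invariant sets with mutual distances greater than $r$. The distance $h$ to a fixed orbit is an invariant, proper, $1$-Lipschitz function on $X$. Let $X'$ be the preimage under $h$ of $\bigcup_{n\ge0}[(2n)^{2},(2n+1)^{2})$, and let $X''$ be its complement. Then $X''$, $N_{l}(X')$ and $X''\cap N_{l}(X')$ are sparse for all $l$. We apply excision for the complementary pair $(f^{-1}X'',(f^{-1}N_{l}(X'))_{l})$ on $Z$ and on the members of $f^{-1}\cY$. This reduces the assertion to the case that $f(Z)$ is sparse.

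Replacing $Z$ by $Z\otimes\Z_{can,min}$, with the trivial action on $\Z$, shifts the degree by one. By Bott periodicity it now suffices to show that every element of $\pi_{0}\KX^{G}(Z,f^{-1}\cY)$ is annihilated by a power of $\eta$. This group is generated by the classes of projections $p$ on objects $H$ of the quotient category from Subsection \ref{conv}. We fix such a projection.

\emph{Step 2: the pairing with fields.} For a subset $S$ of $X$ let $\chi_{S}$ be the projection onto the part of an object which lies over $f^{-1}(S)$. Choose a self-adjoint equivariant controlled operator $P$ on $H$ with $\|P\|\le2$ whose image in the quotient is within $1/100$ of $p$. Then $\|P^{2}-P\|\le1/10$ in the quotient. There is $r>0$ such that $P_{xy}:=\chi_{x}P\chi_{y}$ vanishes for $d(x,y)>r$. Set $\delta:=1/(40\Delta(r))$, and let $k,N$ be given by Proposition \ref{fields}.

Write $f(Z)\setminus Y_{k}$ as a union of finite non-empty invariant sets $A_{n}$ with mutual distances greater than $r$. Let $P_{n}$ be the compression of $P$ to $H_{n}:=\chi_{A_{n}}H$. Then $P$ and $\bigoplus_{n}P_{n}$ agree in the quotient.

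Let $Q=(Q_{n})_{n}$ be a family of $(r,\delta)$-fields on the sets $A_{n}$ with values in representations $W_{n}$. A bounded subset of $Z$ supports a finite-dimensional part of $H$ and hence meets only finitely many of the summands $H_{n}$. So $\bigoplus_{n}H_{n}\otimes W_{n}$ is an object of $\bV^{G}(Z)$, although the dimensions of the $W_{n}$ may be unbounded. On this object we have the morphisms
$$\tilde P:=\bigoplus_{n}P_{n}\otimes1\ ,\qquad\tilde Q:=\bigoplus_{n}\sum_{x\in A_{n}}\chi_{x}\otimes Q_{n}(x)\ .$$
The quotient norm of a morphism $a$ is $\lim_{l}\|a\chi_{X\setminus Y_{l}}\|$. Hence $\|\tilde P^{2}-\tilde P\|\le1/10$ in the quotient. The commutator $[\tilde Q,\tilde P]$ has the blocks $P_{xy}\otimes(Q_{n}(x)-Q_{n}(y))$, and at most $\Delta(r)$ of them are non-zero in each row and column. Its norm is therefore at most $2\delta\Delta(r)=1/20$.

It follows that $a(Q):=\tilde Q\tilde P\tilde Q$ satisfies $\|a(Q)^{2}-a(Q)\|\le1/5$ in the quotient. Its spectrum there has distance greater than $1/5$ from $1/2$. We let $\langle Q\rangle$ be the $K_{0}$-class of its spectral projection for $(1/2,\infty)$. This class has the following properties.
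\begin{enumerate}
\item It is additive for direct sums.
\item If the $Q_{n}$ are constant with ranges $V_{n}$, then it depends only on the isomorphism classes of the $V_{n}$. If all $V_{n}$ are isomorphic to $V$, then it equals $[V]\cdot[p]$.
\item If $Q_{n}$ and $Q'_{n}$ are adjacent for all $n$, then $\langle Q\rangle=\langle Q'\rangle$, because $\|a(Q)-a(Q')\|\le4\delta\le1/10$.
\item If $Q_{n}$ and $Q'_{n}$ are connected for all $n$, then $\langle Q\rangle=\langle Q'\rangle$.
\end{enumerate}
For the last property let $Q_{n}=Q_{n}^{0},\dots,Q_{n}^{m_{n}}=Q_{n}'$ be connecting chains. The fields $\bigoplus_{0\le j<m_{n}}Q_{n}^{j}$ and $\bigoplus_{0<j\le m_{n}}Q_{n}^{j}$ are adjacent. We apply the third property and cancel the class of the common summands. No bound on the lengths $m_{n}$ is needed.

\emph{Step 3: conclusion.} Write $\eta^{N}=[V^{+}]-[V^{-}]$. Proposition \ref{fields} gives connected constant fields on $A_{n}$ with ranges $V_{n}^{0}$ and $V^{1}_{n}$ such that $V_{n}^{1}\oplus V^{-}\cong V_{n}^{0}\oplus V^{+}$. By the first two properties,
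$$\langle(V^{1}_{n})_{n}\rangle+[V^{-}]\cdot[p]=\langle(V^{0}_{n})_{n}\rangle+[V^{+}]\cdot[p]\ .$$
The first summands agree by the fourth property. Hence $\eta^{N}[p]=0$.
\end{proof}

We now show that admissibility is also necessary. Let $\cY$ be a big family on $X$.

\begin{theorem}[Localization Criterion]\label{criterion}
The following are equivalent:
\begin{enumerate}
\item\label{c1} $\cY$ is $\gamma$-admissible.
\item\label{c2} For every invariant subspace $Z$ of $X$ and every $T$ in $\GSp$ the map $\KX^{G}_{T,(\gamma)}(Z\cap\cY)\to\KX^{G}_{T,(\gamma)}(Z)$ is an equivalence.
\item\label{c3} For every invariant subspace $Z$ of $X$ the map $\pi_{0}\KX^{G}_{(\gamma)}(Z\cap\cY)\to\pi_{0}\KX^{G}_{(\gamma)}(Z)$ is surjective.
\end{enumerate}
\end{theorem}
\begin{proof}
By Theorem \ref{main}, \ref{c1} implies \ref{c2}, and clearly \ref{c2} implies \ref{c3}.

Assume that \ref{c1} fails for the constants $(r,c)$. Fix $g$ in $\gamma$ and set $C:=\langle g\rangle$. After translating, the complement of every $Y_{k}$ contains a $C$-invariant $(r,c)$-expander. Every finite subset of $X$ lies in some $Y_{k}$. We can thus choose inductively such expanders $B_{n}$ which are disjoint from $Y_{n}$ and have distance greater than $n$ from $GB_{1}\cup\dots\cup GB_{n-1}$. Let $Z:=\bigcup_{n}GB_{n}$. All members of $Z\cap\cY$ are finite.

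Compression to the finite sets $GB_{n}$ is multiplicative on $\bV^{G}(Z)$ modulo null sequences. It induces an $R(G)$-linear map
$$\tau\colon\pi_{0}\KX^{G}(Z)\to\prod_{n}R(G)\Big/\bigoplus_{n}R(G)$$
which vanishes on the image of $\pi_{0}\KX^{G}(Z\cap\cY)$.

Consider the object $\bigoplus_{n}\Ind_{C}^{G}\ell^{2}(B_{n})$, placed over $Z$ by the maps $G\times_{C}B_{n}\to GB_{n}$. The graph Laplacians of the $B_{n}$ at scale $r$ induce a bounded equivariant controlled operator on it. By \eqref{poinc} zero is isolated in its spectrum. So the projection $p$ onto its kernel is a morphism of $\bV^{G}(Z)$, and $\tau[p]$ is the constant sequence $\Ind_{C}^{G}1$. The character of $\Ind_{C}^{G}1$ does not vanish at $g$. Hence $s\,\tau[p]\ne0$ for every $s$ outside of $(\gamma)$, and \ref{c3} fails.
\end{proof}

In view of Example \ref{families} we obtain a localization theorem which holds for every $X$ of bounded geometry.

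\begin{kor}\label{uncond}
For every $T$ in $\GSp$ we have an equivalence
$$\KX^{G}_{T,(\gamma)}(\Exp(X))\stackrel{\simeq}{\to}\KX^{G}_{T,(\gamma)}(X)\ .$$
\end{kor}

\begin{kor}\label{fixkor}
The map \eqref{naive} is an equivalence for all invariant subspaces of $X$ and all twists if and only if for all $r$ and $c$ there is $k$ such that every $\gamma$-invariant $(r,c)$-expander meets $X^{\gamma}_{k}$.
\end{kor}

Taking $\cY=\{X^{\gamma}\}:=(N_{k}(X^{\gamma}))_{k}$, we recover the conclusion of \cite{BC}, with a geometric condition in place of the assumption on the motives of $X$ and $X^\gamma$.

\begin{kor}\label{strict}
Assume:
\begin{enumerate}
\item $\Yo(X^{\gamma})\to\Yo(\{X^{\gamma}\})$ is an equivalence.
\item For all $r$ and $c$, the $\gamma$-invariant $(r,c)$-expanders have uniformly bounded distance from $X^{\gamma}$.
\end{enumerate}
Then $\KX^{G}_{T,(\gamma)}(X^{\gamma})\to\KX^{G}_{T,(\gamma)}(X)$ is an equivalence for every $T$.
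\end{kor}

\begin{rem}
The only property of $\eta$ used for the vanishing in Theorem \ref{main} is \eqref{eta}. By \cite[Prop.~3.7]{SegR} we can choose $\eta$ outside of any prime ideal whose support is generated by an element of $\gamma$. So the theorem also holds at these primes, and every prime of $R(G)$ is of this form for some $\gamma$.

The control map $f$ allows non-discrete spaces. Let $Z$ be a complete Riemannian $G$-manifold with Ricci curvature bounded below. Choose a maximal $1$-separated subset of $Z^{H}$ for each subgroup $H$, and let $X$ be the union of the orbits of these points. Then $X$ has bounded geometry, and there is an equivariant map $Z\to X$ which moves points by at most $1$.
\end{rem}

\begin{rem}\label{source}
In the theorem of \cite{BC}, where $X$ is an arbitrary $G$-bornological coarse space, only the assumption on the motive of $X$ is needed. The functor $X\mapsto\KX^{G}_{T,(\gamma)}(X^{\gamma})$ is an equivariant coarse homology theory, by the same verification as in \cite[Sec.~3.2]{BC}. The inclusion $X^\gamma\to X$ defines a natural transformation from it to $\KX^{G}_{T,(\gamma)}$. On a generator $(G/H)_{min,max}\otimes Z$ this is the identity if $H$ meets $\gamma$. Otherwise both sides vanish by \cite[Sec.~4.2]{BC}. So it is an equivalence on the subcategory generated by these objects.
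\end{rem}

\subsection{Examples}

\begin{ex}\label{positive}
The condition of Corollary \ref{fixkor} holds in each of the following cases.
\begin{enumerate}
\item For all $r$ and $c$ the $(r,c)$-expanders in $X$ have bounded cardinality. They then have bounded diameter, so the $\gamma$-invariant ones lie in some $X^{\gamma}_{k}$. This covers all spaces which embed coarsely into an $L^{p}$-space with $1\le p<\infty$ \cite{Mat}, in particular all spaces with property A.
\item\label{hilb} There is an equivariant controlled map $\Phi$ from $X$ to a unitary representation such that, for $g$ in $\gamma$, we have $\|g\Phi(x)-\Phi(x)\|\to\infty$ as $d(gx,x)\to\infty$. The mean of $\Phi$ over a $g$-invariant $(r,c)$-expander is fixed by $g$. By \eqref{poinc} some value of $\Phi$ on the expander is within a uniformly bounded distance of this mean. In this case $X$ may contain arbitrary expanders, since $\Phi$ can collapse them.
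\end{enumerate}
\end{ex}

\begin{ex}\label{selberg}
Let $X$ be the coarse disjoint union of the groups $SL_{2}(\mathbb{F}_{p})$ for odd primes $p$, with the word metrics for the generators
$\left(\begin{smallmatrix}1&2\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\2&1\end{smallmatrix}\right)$.
These groups form a family of expanders by Selberg's theorem \cite{Lub}. Let $G=\{\pm1\}$ act by multiplication, and let $\gamma=\{-1\}$. The two matrices generate a free subgroup of $SL_{2}(\Z)$, which does not contain $-1$. So the word length of $-1$ in $SL_{2}(\mathbb{F}_{p})$ tends to infinity with $p$, and all sets $X^{\gamma}_{k}$ are finite. The proof of Theorem \ref{criterion} applies with $Z=X$. Thus the untwisted map \eqref{naive} is not surjective on $\pi_{0}$.

For $X\times\mathbb{N}$ the condition of Corollary \ref{fixkor} still fails, but both sides of \eqref{naive} vanish by flasqueness. So the passage to subspaces in the criterion is necessary.
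\end{ex}

\begin{ex}\label{unbounded}
We show that without bounded geometry there are further obstructions. Let $G=\{\pm1\}$ and $\gamma=\{-1\}$, and let $\sigma$ be the sign representation. Consider
$$X:=\bigcup_{n\ge1}\{2^{n}\}\times\C^{n}\subseteq\R\oplus\ell^{2}\ ,$$
where $G$ acts by multiplication on $\ell^{2}$. By the argument of Example \ref{positive}.\ref{hilb}, the invariant expanders in $X$ with given constants and given degree bound all meet one set $X^{\gamma}_{k}$.

By the equivariant coarse Baum--Connes isomorphism for Euclidean space and the Thom isomorphism we have $\pi_{0}\KX^{G}(\C^{n})\cong R(G)$, and the classes coming from a ball about the origin form the ideal generated by $(1-\sigma)^{n}$. As in the proof of Theorem \ref{criterion} we get a map $\tau\colon\pi_{0}\KX^{G}(X)\to\prod_{n}R(G)/\bigoplus_{n}R(G)$.

After rescaling $\C^{n}$, a generator of $\pi_{0}\KX^{G}(\C^{n})$ is represented by projections which are within $1/100$ of self-adjoint operators of propagation at most $1$. The direct sums of these operators over $n$ define a class $z$ on $X$ such that $\tau(z)$ is a sequence of units. Assume that $sz$ comes from $\Fix(X)$ for some $s$ in $R(G)$. Then $(1-\sigma)^{n}$ divides $s$ for all large $n$. The character of $s$ at $-1$ is thus divisible by all powers of $2$, and so $s\in(\gamma)$. Hence \eqref{naive} is not an equivalence.
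\end{ex}

\end{document}
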